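# A short proof of the central limit theorem for maximum weight matchings on random graphs with given degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jing, Lam and Sen proved a central limit theorem for the maximum weight of a matching in a uniformly random simple graph with prescribed bounded degrees and exponential edge weights. We give a short elementary proof. Apart from textbook probability, it uses only the classical fact that the configuration model is simple with probability bounded away from zero. The method also extends the theorem to every atomless weight law on $(0,\infty)$ with finite variance.

## 1. Introduction

For a finite multigraph $H$ with positive edge weights $w_e$, let $W(H)$ be the maximum total weight of a matching. Matchings contain no loops.

Fix $D\ge2$. For each $n$, let $(d_1,\dots,d_n)$ be a graphical degree sequence, depending on $n$, with
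$$N:=\sum_i d_i\ge n,\qquad \max_i d_i\le D.$$
Let $G_n$ be a uniformly random simple graph with these degrees, carrying i.i.d. edge weights independent of the graph. The degree distributions need not converge. The mean and variance below are taken over both the graph and the weights.

**Theorem 1** (Jing, Lam and Sen [11]). *If the weights are $\mathrm{Exp}(1)$, then*
$$\frac{W(G_n)-\mathbb E W(G_n)}{\sqrt{\operatorname{Var}W(G_n)}}\ \xrightarrow{d}\ \mathcal N(0,1).$$

**Previous work.** For exponential weights, correlation decay for this problem was proved by Gamarnik, Nowicki and Swirszcz [8] on regular and Poisson trees, and by Lam and Sen [13] on all bounded-degree trees. Cao [6] proved the central limit theorem for sparse Erdős–Rényi graphs.

The only proof of Theorem 1 that I know is the original one. It separates the fluctuations due to the weights from those due to the graph. It uses the exponential decay estimate of [13], Chatterjee's normal approximation method [7], the Barbour–Röllin theorem for local statistics [3], and Janson's switching theorem [10]. Its main step is a further, perturbative correlation decay estimate, proved through tail bounds for alternating paths.

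**What is new.** Sections 2–4 prove Theorem 1 without this separation and without any of those results. Let $Z$ be the centred optimal weight divided by $\sqrt N$. The argument has three parts.

1. A covariance identity expresses $\mathbb E[Z\mathrm e^{itZ}]$ through the changes in $W$ caused by single switchings.
2. Each such change is determined, up to a small error, by boundedly many edges.
3. A bounded quantity determined by boundedly many edges is almost uncorrelated with $\mathrm e^{itZ}$. Indeed, those edges can be planted in an independent graph while changing $Z$ by $o(1)$.

Together these give the Gaussian differential equation for the characteristic function. We approximate only the increments of $W$, never $W$ itself, so no rate of correlation decay is needed. The same covariance identity handles the conditioning on simplicity.

The extension to other continuous weight laws is stated as an open problem in [11]. Section 5, which is not needed for Theorem 1, proves the following.

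**Theorem 2.** *The conclusion of Theorem 1 holds for every atomless weight law on $(0,\infty)$ with finite variance.*

**Sources of ideas.** The bonus recursion and its alternating bounds come from [1, 8]. The scalar recursion in Lemma 3 is from [13], and our scaling argument is a qualitative form of their contraction in logarithmic coordinates. The covariance identity is a permutation analogue of the one in [7]. The differential equation method is due to Stein and Tikhomirov [15]. Planting by a few transpositions is familiar from Stein's method [4, 3]. That stabilization of increments without a rate can suffice for a central limit theorem goes back to work such as [14]. A martingale argument for subcritical configuration models appears in [2].

Throughout, $w$ denotes a generic weight. Constants $c,C>0$ depend only on $D$ and the weight law, and $C_r$ may also depend on $r$. We write $\operatorname{Cov}(X,Y)=\mathbb E XY-\mathbb EX\,\mathbb EY$, also for complex variables. The weights are $\mathrm{Exp}(1)$ until Section 5.

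## 2. The cost of deleting an edge

Let $H$ be a fixed finite multigraph of maximum degree at most $D$, with i.i.d. weights. Define the *bonus* $B(v,H)=W(H)-W(H-v)\ge0$. Splitting according to how $v$ is matched gives
$$B(v,H)=\max_{e=vu,\ u\ne v}\big(w_e-B(u,H-v)\big)_+,\tag{1}$$
where an empty maximum is $0$. For a non-loop edge $e=uv$ we have $W(H)=\max\{W(H-e),\,w_e+W(H-u-v)\}$. Hence
$$\Delta(e,H):=W(H)-W(H-e)=(w_e-\theta)_+,\qquad \theta=B(u,H-e)+B(v,H-u).\tag{2}$$

Put $B_0=0$, and define $B_{r+1}$ by the right side of (1) with $B_r$ in place of $B$. The recursion reverses order and $B\ge B_0$, so
$$B_r\le B\ \text{ for even }r,\qquad B_r\ge B\ \text{ for odd }r.\tag{3}$$
Define $\theta_r$ and $\Delta_r=(w_e-\theta_r)_+$ by using $B_r$ in (2). For a loop, $\Delta=0$ and we put $\Delta_r=0$. Both $\Delta$ and $\Delta_r$ lie in $[0,w_e]$.

The *$r$-ball* of $e$ is the submultigraph induced by the vertices within distance $r$ of an endpoint of $e$. With its weights, it determines $\Delta_r(e,H)$. Loops and pairs of parallel edges count as cycles.

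**Lemma 3.** *There are numbers $\varepsilon_r\to0$, depending only on $D$, such that $\mathbb E(\Delta(e,H)-\Delta_r(e,H))^2\le\varepsilon_r$ whenever the $(r+1)$-ball of $e$ in $H$ is a tree.*

*Proof.* First let $H$ be a forest, and put $p_r(v,H)=\mathbb E\,\mathrm e^{-B_r(v,H)}$. The terms in the maximum defining $B_{r+1}$ are independent, so
$$\mathbb P(B_{r+1}(v,H)\le y)=\prod_{u\sim v}\big(1-\mathrm e^{-y}p_r(u,H-v)\big),\qquad y\ge0.$$
Substituting $s=\mathrm e^{-y}$ and integrating gives
$$p_{r+1}(v,H)=\Phi\big((p_r(u,H-v))_{u\sim v}\big),\qquad \Phi(a)=\int_0^1\prod_i(1-sa_i)\,ds.$$
Let $a,b\in[0,1]^d$ with $d\le D$, and suppose that $b\ge\rho a$ coordinatewise, where $\rho\in[0,1]$. Then
$$\rho\,\Phi(b)\le\rho\,\Phi(\rho a)=\int_0^\rho\prod_i(1-sa_i)\,ds\le\Phi(a)-\frac{(1-\rho)^{D+1}}{D+1}.\tag{4}$$
Set $\rho_0=0$ and $\rho_{r+1}=\rho_r+(1-\rho_r)^{D+1}/(D+1)$, so that $\rho_r\uparrow1$. Since $\Phi\le1$, inequality (4) shows that $b\ge\rho_ra$ implies $\Phi(a)\ge\rho_{r+1}\Phi(b)$. By induction, $p_r\ge\rho_rp_{r+1}$ and $p_{r+1}\ge\rho_rp_r$ at every vertex of every such forest. Thus $|p_{r+1}-p_r|\le1-\rho_r$.

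Now let $H$ be as in the lemma. For each of the two bonuses in $\theta$, the approximations $B_r$ and $B_{r+1}$ are computed inside a forest. By (3),
$$\mathbb E|\mathrm e^{-B}-\mathrm e^{-B_r}|\le|\mathbb E\,\mathrm e^{-B_{r+1}}-\mathbb E\,\mathrm e^{-B_r}|\le1-\rho_r.$$
Hence $\mathbb E|\mathrm e^{-\theta}-\mathrm e^{-\theta_r}|\le2(1-\rho_r)$. Finally, $w_e$ is independent of $(\theta,\theta_r)$, and for $0\le x\le y$,
$$\mathbb E\big((w-x)_+-(w-y)_+\big)^2\le\mathbb E(w-x)_+^2-\mathbb E(w-y)_+^2=2(\mathrm e^{-x}-\mathrm e^{-y}).$$
So $\varepsilon_r=4(1-\rho_r)$ works. ∎

## 3. The random graph as a deck of cards

Take $N$ distinct cards, of which $d_i$ belong to vertex $i$. Put them in uniformly random order, and write on each an independent copy of $w$, called its *mark*. Call the result a *deck* $\omega$.

For $1\le j\le N/2$, let the edge $e_j$ join the owners of the cards in positions $2j-1$ and $2j$. Its weight is the mark in position $2j$. The resulting multigraph $G=G(\omega)$ is the weighted configuration model.

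Let $S$ be the event that $G$ is simple. Every simple graph with the given degrees arises from the same number of orders, so $G$ conditioned on $S$ has the law of $G_n$. We use the classical fact
$$\liminf_{n\to\infty}\mathbb P(S)>0.\tag{5}$$
It holds whenever $N\to\infty$ and $\sum_i d_i^2=O(N)$; see [9, Theorem 1.1], which extends [5].

For all $j$ and $r\ge 0$ we also have
$$\mathbb P(\text{the $r$-ball of $e_j$ is not a tree})\le C_r/N.\tag{6}$$
To see this, explore the ball by revealing the partners of at most $C_r$ cards. Each new partner is uniform among the remaining unpaired cards, so it belongs to a vertex already met with probability at most $C_r/N$. If this never happens, the ball is a tree.

From now on write
$$W=W(G(\omega)),\qquad Z=\frac{W-\mathbb EW}{\sqrt N},\qquad g=\mathrm e^{itZ}\quad(t\in\mathbb R\text{ fixed}).$$

### Local functions

A *look* at the deck either turns over a chosen position or finds a chosen card. It reveals a card, its position and its mark. Call a function $\xi(\omega)$ *$K$-local* if $|\xi|\le K$ and $\xi$ is determined by the outcomes of at most $K$ looks. Each look must be chosen by a deterministic rule from the cards and positions seen so far.

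For a set $J$ of one or two edge indices, put
$$F_J(\omega)=W(G)-W(G-\{e_j:j\in J\}).$$

**Lemma 4.** *For every $\varepsilon>0$ there is $K\ge1$ such that, for all large $n$ and all $J$, some $K$-local function $\xi_J$ satisfies $\|F_J-\xi_J\|_2\le\varepsilon$.*

*Proof.* The function $F_J$ equals either $\Delta(e_j,G)$ or $\Delta(e_j,G)+\Delta(e_{j'},G-e_j)$. Replace each $\Delta$ by $\min(\Delta_r,r)$. The result is $C_r$-local, since it is found by exploring at most two $r$-balls.

Condition on the order of the cards and apply Lemma 3 and (6). Each replacement has $L^2$ error at most
$$(\varepsilon_r+C_r/N)^{1/2}+\|(w-r)_+\|_2.$$
Choose $r$ large, and then $n$ large. ∎

**Lemma 5.** *For fixed $K$ and $t$, we have $\operatorname{Cov}(\xi,g)\to0$ uniformly over $K$-local functions $\xi$.*

*Proof.* Let $\tau$ record the outcomes of the looks that determine $\xi$. A possible list of cards and positions is returned exactly when those cards occupy those positions. So, given $\tau$, the unseen cards are uniformly ordered in the unseen positions and have i.i.d. marks.

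Take an independent deck $\omega'$. In it, swap each seen card in turn into the position recorded by $\tau$, and give it the recorded mark. Call the result $\omega''$. This procedure treats the unseen cards symmetrically and ignores their marks. Therefore $(\tau,\omega'')$ has the law of $(\tau,\omega)$, whereas $\omega'$ is independent of $\tau$. It follows that
$$\operatorname{Cov}(\xi,g)=\mathbb E\big[\xi(\omega)\,\big(g(\omega'')-g(\omega')\big)\big].$$

The decks $\omega'$ and $\omega''$ differ in at most $2K$ positions, so their graphs agree after at most $2K$ edges are deleted from each. Deleting an edge changes $W$ by at most its weight. If $M$ denotes the largest mark in a deck, we get
$$|\operatorname{Cov}(\xi,g)|\le4K^2|t|\,\mathbb EM/\sqrt N.$$
This tends to $0$, because $\mathbb EM^2\le\sqrt N+N\,\mathbb E[w^2;\,w^2>\sqrt N]=o(N)$. ∎

### A covariance identity

Let $\mathcal F_k$ be generated by the first $k$ cards and their marks, and write $\mathbb E_k=\mathbb E[\,\cdot\mid\mathcal F_k]$. We use two random operations, whose random choices are independent of the deck and of each other.

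- $T_k$ redraws the mark in position $k$, and then swaps that card with the card in position $U$, where $U$ is uniform on $\{k,\dots,N\}$.
- $R_k$ redraws the marks in positions $k+1,\dots,N$ and shuffles those cards uniformly.

Put $\nabla_kf=f(\omega)-f(T_k\omega)$. Given $\mathcal F_k$, the last $N-k+1$ cards of $T_k\omega$ are uniformly ordered and have i.i.d. marks. Hence $\mathbb E_kf(T_k\omega)=\mathbb E_{k-1}f$, that is, $\mathbb E_k\nabla_kf=\mathbb E_kf-\mathbb E_{k-1}f$. Orthogonality of martingale differences now gives, for square-integrable functions $f_1,f_2$ of the deck,
$$\operatorname{Cov}(f_1,f_2)=\sum_{k=1}^N\mathbb E\big[(\mathbb E_k\nabla_kf_1)\,\nabla_kf_2\big].\tag{7}$$

The operation $T_k$ changes only the edges indexed by $J=\{\lceil k/2\rceil,\lceil U/2\rceil\}$. Thus
$$\delta_k:=\nabla_kW=F_J(\omega)-F_J(T_k\omega),\qquad|\delta_k|\le Y_k,\tag{8}$$
where $Y_k$ is the sum of the new mark and the old marks of the cards forming those edges. Given $U$, the variable $Y_k$ is a sum of at most five independent copies of $w$, and $T_k\omega$ has the law of $\omega$.

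## 4. Proof of Theorem 1

**Step 1: decorrelation.** We claim that
$$\max_k\big|\operatorname{Cov}(\delta_k\,\mathbb E_k\delta_k,\ g)\big|\to0.\tag{9}$$
Fix $\varepsilon\in(0,1)$, take $K$ and $\xi_J$ from Lemma 4, and put
$$\eta=\eta(\omega,T_k)=\xi_J(\omega)-\xi_J(T_k\omega),$$
with $J$ as in (8). Then $\|\delta_k-\eta\|_2\le2\varepsilon$ and $\|\delta_k\|_2\le C$. By Cauchy–Schwarz,
$$\|\delta_k\,\mathbb E_k\delta_k-\eta\,\mathbb E_k\eta\|_1\le C\varepsilon.$$

Let $T_k'$ be an independent copy of $T_k$. Averaging $\eta(R_k\omega,T_k')$ over $R_k$ and $T_k'$ gives $\mathbb E_k\eta$. Therefore
$$\operatorname{Cov}(\eta\,\mathbb E_k\eta,\ g)=\operatorname{Cov}\big(\eta(\omega,T_k)\,\eta(R_k\omega,T_k'),\ g\big).$$
Condition on the random choices in $T_k$, $R_k$ and $T_k'$, which are independent of $g$. Each operation is then a fixed permutation of positions combined with a fixed overwriting of marks. So a look at $T_k\omega$, $R_k\omega$ or $T_k'R_k\omega$ can be answered by one look at $\omega$. The product $\eta(\omega,T_k)\,\eta(R_k\omega,T_k')$ is thus a $4K^2$-local function of $\omega$.

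By Lemma 5, the last covariance tends to $0$ uniformly in $k$. Since $\varepsilon$ was arbitrary, (9) follows.

**Step 2: the characteristic function.** Let $\varphi_n(t)=\mathbb E\,\mathrm e^{itZ}$. By (7) and (8),
$$\sigma_n^2:=\mathbb EZ^2=\frac1N\sum_k\mathbb E[\delta_k\,\mathbb E_k\delta_k]\le C.$$
We have $\nabla_kg=g\,(1-\mathrm e^{-it\delta_k/\sqrt N})$ and $|1-\mathrm e^{-iy}-iy|\le\min(y^2,2|y|)$. So (7) gives
$$\varphi_n'(t)=i\operatorname{Cov}(Z,g)=\frac{i}{\sqrt N}\sum_k\mathbb E[(\mathbb E_k\delta_k)\nabla_kg]=-\frac tN\sum_k\mathbb E[g\,\delta_k\,\mathbb E_k\delta_k]+o(1).$$
The error here is at most $C\max_k\|\min(t^2Y_k^2/\sqrt N,\,2|t|Y_k)\|_2$, which tends to $0$ by dominated convergence. By (9),
$$\varphi_n'(t)+t\sigma_n^2\varphi_n(t)\to0\qquad\text{for every }t.$$
The left side is bounded by $C(1+|t|)$. Multiplying by $\mathrm e^{\sigma_n^2t^2/2}$ and integrating from $0$ yields
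$$\varphi_n(t)-\mathrm e^{-\sigma_n^2t^2/2}\to0.\tag{10}$$

**Step 3: conditioning on simplicity.** Suppose that $\nabla_k\mathbf 1_S\ne0$. Then, in $G(\omega)$ or in $G(T_k\omega)$, an edge indexed by $J$ is a loop or is parallel to another edge. By (6) with $r=0$, this has probability at most $C/N$.

Also $|\mathbb E_k\nabla_kg|\le|t|\,\mathbb E_kY_k/\sqrt N$. This bound depends only on the sequence of marks. It is therefore independent of $\nabla_k\mathbf 1_S$, which depends only on $U$ and the order of the cards. By (7),
$$|\operatorname{Cov}(g,\mathbf 1_S)|\le N\cdot\frac{C|t|}{\sqrt N}\cdot\frac CN\to0.$$
Together with (5) and (10), this gives
$$\mathbb E[\mathrm e^{itZ}\mid S]-\mathrm e^{-\sigma_n^2t^2/2}\to0.\tag{11}$$

**Step 4: a variance lower bound.** Fix a simple graph $H$ with the given degrees and $m=N/2$ edges, and let $\Sigma=\sum_ew_e$. For exponential weights, $\Sigma$ is independent of the ratios $w_e/\Sigma$, and hence of $W(H)/\Sigma$. Thus $\mathbb E[W(H)\mid\Sigma]=\Sigma\,\mathbb EW(H)/m$, which implies $\operatorname{Var}W(H)\ge(\mathbb EW(H))^2/m$.

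Any maximal matching has at least $m/(2D)$ edges, so $\mathbb EW(H)\ge m/(2D)$. The law of total variance now gives
$$\operatorname{Var}(Z\mid S)=\operatorname{Var}W(G_n)/N\ge c.\tag{12}$$

**Step 5: conclusion.** Every subsequence has a further subsequence along which $\sigma_n$ converges, say to $\sigma$. Along it, (10) and (11) show that $Z\to\mathcal N(0,\sigma^2)$ in law, both under $\mathbb P$ and under $\mathbb P(\,\cdot\mid S)$.

Since also $\mathbb EZ^2\to\sigma^2$, the variables $Z^2$ are uniformly integrable under $\mathbb P$. By (5), they remain so under $\mathbb P(\,\cdot\mid S)$. Hence $\mathbb E[Z\mid S]\to0$ and $\operatorname{Var}(Z\mid S)\to\sigma^2$, and $\sigma>0$ by (12). Conditionally on $S$, therefore,
$$\frac{Z-\mathbb E[Z\mid S]}{\sqrt{\operatorname{Var}(Z\mid S)}}\ \xrightarrow{d}\ \mathcal N(0,1).$$
The conditional law of the left side is the law of the standardized $W(G_n)$. The limit does not depend on the subsequence, so Theorem 1 follows. ∎

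## 5. Other weight laws: proof of Theorem 2

The exponential law entered Sections 3 and 4 only through the proofs of Lemma 4 and (12). Everything else used only $\mathbb Ew^2<\infty$. We reprove these two statements for an atomless law on $(0,\infty)$ with finite variance.

### Lemma 4

It suffices to prove Theorem 2 along subsequences on which all the limits
$$q_\ell=\lim\ (\ell+1)\,\#\{i:d_i=\ell+1\}/N,\qquad 0\le\ell<D,$$
exist. Fix $r$. The exploration used for (6) shows that the $(r+1)$-balls of the edges indexed by $J$ are disjoint with probability $1-o(1)$. It also shows that each ball converges in total variation to an edge whose ends carry independent Galton–Watson trees with offspring law $q$, cut at depth $r+1$. By symmetry, both statements are uniform in $J$.

Let $X_r$ be the value of $B_r$ at the root of a weighted Galton–Watson tree with offspring law $q$. By (3), $|\Delta-\Delta_r|\le|\theta_{r+1}-\theta_r|$. So each term in the proof of Lemma 4 satisfies
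$$\limsup_n\|\Delta-\Delta_r\|_2\le2\|X_{r+1}-X_r\|_2.$$
Since the recursion reverses order, $X_0\le X_2\le\dots\le X_3\le X_1$, and $X_1\in L^2$. Let $X^-\le X^+$ be the even and odd limits. By dominated convergence, Lemma 4 follows from the next lemma.

**Lemma 6.** *$X^-=X^+$ almost surely.*

Kang and Liu [12] prove this, in a more general model, under an additional condition on the support of the weight law. They use an invariant of the extremal solutions. The symmetry identity below is of a kind used by Wästlund [16].

*Proof.* Let $\psi(s)=\sum_\ell q_\ell s^\ell$. The case $q_0=1$ is trivial, so assume that $\psi$ is strictly increasing on $[0,1]$. Put $Q^\pm(y)=\mathbb P(w-X^\pm\le y)$, with $w$ independent of the tree. These functions are continuous because $w$ has no atoms. Passing to the limit in the recursion gives
$$\mathbb P(X^\mp\le y)=\psi(Q^\pm(y)),\qquad y\ge0.\tag{13}$$
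Let $\tilde X^+,\tilde X^-,w$ be independent, with $\tilde X^\pm$ distributed as $X^\pm$. Then
$$\mathbb P(w\ge\tilde X^++\tilde X^-)=\int_0^\infty\psi(Q^+(y))\,dQ^+(y)=\int_{Q^+(0)}^1\psi(s)\,ds.$$
The left side is symmetric in the two signs, so $Q^+(0)=Q^-(0)$.

Put $\gamma(y)=\mathbb P(X^-\le y<X^+)$ and $O=\{y\in\mathbb R:\gamma(y)>0\}$. By (13), $\gamma=\psi(Q^+)-\psi(Q^-)$ on $[0,\infty)$. Hence $O$ is an open subset of $(0,\infty)$. Moreover, $Q^+(y)-Q^-(y)=\mathbb E\gamma(w-y)$. For $y\ge0$ we conclude that
$$y\in O\iff s-y\in O\ \text{ for some $s$ in the support of $w$.}\tag{14}$$

Suppose that $O$ contains an interval $[a,b]$ with $a<b$. By (14), the support of $w$ meets $(b,\infty)$. It has no isolated points, so it contains points $s_1>s_2>b$ with $h:=s_1-s_2<b-a$.

If $y\in O\cap[h,b]$, then (14) gives $s_1-y\in O$. Since $s_2-(y-h)=s_1-y$, a second application gives $y-h\in O$. Starting from a multiple of $h$ in $[a,b]$, we reach $0\in O$, a contradiction. Thus $O$ is empty, and $\mathbb E(X^+-X^-)=\int\gamma=0$. ∎

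### The bound (12)

Take $H$, $m$ and $\Sigma$ as in Step 4, and write $\theta(e)$ for the threshold in (2). By (2),
$$\operatorname{Cov}(W(H),w_e)=\mathbb E\kappa(\theta(e)),\qquad\kappa(x):=\operatorname{Cov}((w-x)_+,w).$$
Nondecreasing functions of $w$ are nonnegatively correlated, so $\kappa$ is nonnegative and nonincreasing. Choose $x_0$ with $\mathbb P(w>x_0)=1/(4D)$. Then $\kappa(x_0)\ge\operatorname{Var}((w-x_0)_+)>0$.

An optimal matching is maximal, so it has at least $m/(2D)$ edges. Each of them satisfies $\theta(e)\le w_e$, and hence $\theta(e)\le x_0$ or $w_e>x_0$. Therefore $\sum_e\mathbb P(\theta(e)\le x_0)\ge m/(4D)$, and
$$\operatorname{Cov}(W(H),\Sigma)\ge\kappa(x_0)\,m/(4D).$$
Cauchy–Schwarz gives $\operatorname{Var}W(H)\ge cm$, and (12) follows as before. This proves Theorem 2. ∎
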